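\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{An optimal form of Butler's conjecture for linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear series, kernel bundle, stability, Segre invariant, Petri map}
\subjclass[2020]{14H60, 14H51}

\begin{abstract}
Let $M$ be the kernel bundle of a general linear series of degree $d$ and dimension $n$ on a general curve of genus $g\ge3$. Butler's conjecture, now a theorem, says that $M$ is semistable. We find how stable it is. For $d\le n(g-1)+1$, every proper subbundle $N$ satisfies $\mu(M/N)-\mu(N)\ge\min\{g-1,\frac{d-n-2}{n-1}\}$. The constant $2$ is best possible, and the difference is always at most $\frac{d-n}{n-1}$ for some $N$. We also give a bound in all larger degrees and, in wide ranges, exact values.
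\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to replace the slope inequality in Butler's conjecture by the best possible one.

Let $(L,V)$ be a generated linear series of type $(d,n+1)$, that is, with $\deg L=d$ and $\dim V=n+1\ge3$, on a smooth complex projective curve $C$ of genus $g$. Its kernel bundle $M=M_{L,V}$, of rank $n$ and degree $-d$, is defined by
$$0\to M\to V\otimes\cO_C\to L\to0.$$
Butler \cite{bu} conjectured that $M$ is semistable when $C$ and $(L,V)$ are general. After many partial results (among them \cite{el,mis,bbn0,afo}), this was proved for all $g\ge1$ by Bhosle, Brambila-Paz and Newstead \cite[Theorem 5.1]{bbn}. Farkas and Larson \cite{fl} then proved that $M$ is stable for all $g\ge3$, in any characteristic. See \cite{clv2} for a survey and \cite{fno} for recent work on the higher rank version.

For a bundle $E$ of rank $n$, let $e_m(E)$ be the largest degree of a subbundle of rank $m$, and let $s_m(E)=m\deg E-ne_m(E)$ be the $m$th Segre invariant. We define the \emph{slope gap}
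$$\gamma(E):=\min_{0\ne F\subsetneq E}\bigl(\mu(E/F)-\mu(F)\bigr)=\min_{0<m<n}\frac{s_m(E)}{m(n-m)},$$
where $F$ runs over subbundles. Clearly $\gamma(E)=\gamma(E^*)$. The theorem of \cite{bbn} says that $\gamma(M)\ge0$, and that of \cite{fl} that $\gamma(M)>0$, which yields $\gamma(M)\ge4/n^2$. For $d>ng$ the bundle $M^*$ is a general stable bundle, whose Segre invariants are known \cite{la,hi}. For $d\le ng$ it lies in a proper Brill--Noether locus, and those results do not apply.

There are two obstructions to a large gap. The subbundles $M_{L(-p),V(-p)}$ give the first of the following inequalities. Hirschowitz's bound $s_m\le m(n-m)(g-1)+n-1$ \cite{hi}, valid for every bundle, gives the second:
\begin{equation}\label{upper}
\gamma(M)\le\frac{d-n}{n-1},\qquad \gamma(M)\le g-1+\frac4{n+1}.
\end{equation}
Our main theorem says that there is essentially no other obstruction.

\medskip
\noindent{\bf Theorem \ref{main}.} \emph{Let $C$ be a general curve of genus $g\ge3$ and $(L,V)$ a general linear series of type $(d,n+1)$. Put $d^*=\min\{d,n(g-1)+1\}$. Then
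$$\gamma(M_{L,V})\ge\min\left\{g-1,\ \frac{d^*-n-2}{n-1}\right\}.$$
If $d\ge2g-3$, the same holds on every Petri curve.}
\medskip

With \eqref{upper}, this determines $\gamma(M)$ to within $4/n$ for $d\le n(g-1)+1$, and to within $1+4/n$ for larger $d$. In every genus there are values of $(d,n)$ for which the bound is attained, so the constant $2$ cannot be lowered (Remark \ref{sharp}). Away from small $g$ and $n$ and the last value of $d$, however, it can be removed.

\medskip
\noindent{\bf Theorem \ref{exact}.} \emph{Let $C$ and $(L,V)$ be general, with $g\ge7$, $n\ge8$ and $d\le n(g-1)$. Then $\gamma(M_{L,V})\ge\min\{g-1,\frac{d-n}{n-1}\}$. If moreover $d\le(n-1)g+1$, then $\gamma(M_{L,V})=\frac{d-n}{n-1}$.}
\medskip

We also obtain the exact replacement for Butler's inequality $\mu(N)\le-d/n$.

\medskip
\noindent{\bf Theorem \ref{slope}.} \emph{Let $C$ and $(L,V)$ be general, with $g\ge4$ and $n\ge3$. The largest slope of a proper subbundle of $M_{L,V}$ equals $-\frac{d-1}{n-1}$ if and only if $d\le(n-1)g+n$.}
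\medskip

Section \ref{back} fixes notation and states the known results that we use. In section \ref{petri} we bound from below the rank of the Petri map of a generated bundle on a Petri curve. This refines the multiplication estimates used for Clifford-type theorems, as in \cite{re}. Section \ref{key} contains the key inequality, which comes from the fact that the subbundles of a general $M$ must deform with $(L,V)$. Parameter counts of this kind go back to Lange \cite{la} and, for kernel bundles, to Mistretta \cite{mis}. The inequality has an error term when $d\le2g-4$. We control it in section \ref{degen} by attaching a rational normal curve, a degeneration due to Sernesi \cite{se} and applied to kernel bundles in \cite{fl}. The main theorem is proved in section \ref{butler}, and the exact values are found in section \ref{values}.

\section{Background}\label{back}

We write $K$ for the canonical bundle. A curve is \emph{Petri} if $H^0(A)\otimes H^0(K\otimes A^*)\to H^0(K)$ is injective for every line bundle $A$. A general curve is Petri, and a Petri curve of genus $g\ge3$ is not hyperelliptic. On a Petri curve, series of type $(d,n+1)$ exist if and only if $\rho:=g-(n+1)(g-d+n)\ge0$, that is,
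\begin{equation}\label{bn}
d-n\ge g-\left\lfloor\frac g{n+1}\right\rfloor .
\end{equation}
We always assume this. It implies that $g\ge n+2$ if $d\le2g-3$, and that $g\ge n+3$ if $d\le2g-4$. When $\rho=0$, every series counts as general. The space of triples $(C,L,V)$ has a unique component dominating the moduli of curves \cite{acgh,eh2}. For $g\ge2$ its general member defines a morphism which is birational onto its image \cite{eh1}.

From now on we put
$$E=M_{L,V}^*,\qquad W=V^*,\qquad G=g-1,\qquad\delta=d-n,\qquad\delta^*=d^*-n.$$
The series defines a map $\phi:C\to\PP(W)=\PP^n$ to the space of lines in $W$, with
$$0\to L^*\to W\otimes\cO_C\to E\to0,\qquad \phi^*T_{\PP^n}=L\otimes E .$$
On a Petri curve, $H^1(L\otimes E)=0$.

\begin{remark}\label{points}
A vector of $W$ representing $\phi(p)$ is a section of $E$ vanishing at $p$, so it gives a subsheaf $\cO(p)\subset E$. These vectors span $W$. Hence every proper subbundle $F$ is contained in a subsheaf $F\oplus\cO(p)$ of $E$, and every nonzero quotient bundle of $E$ has slope at least $1$.
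\end{remark}

Besides the semistability theorem of \cite{bbn}, we need the following results.

\begin{proposition}\label{cliff}
Let $B$ be a bundle of rank $b$ all of whose subsheaves have slope at most $\nu$.
\begin{itemize}
\item[(i)] If $0\le\nu\le2g-2$, then $h^0(B)\le b(1+\nu/2)$. If $\nu\ge2g-1$, then $h^0(B)\le b(\nu-g+1)$.
\item[(ii)] If $g\ge3$, $C$ is not hyperelliptic and $\nu\le2g-3$, then $h^0(B)\le b\max\{1,\frac{\nu+1}2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Harder--Narasimhan filtration we may assume that $B$ is semistable. Part (i) follows from Clifford's theorem \cite[Theorem 2.1]{bgn} and Riemann--Roch. Part (ii) is Re's theorem \cite{re} for slopes at least $1$ (see also \cite[Proposition 3.1]{ln}), and follows from \cite[Theorem B]{bgn} for smaller slopes.
\end{proof}

\begin{proposition}[Farkas {\cite[Theorem 0.1]{fa}}]\label{secant}
Let $C$ and $(L,V)$ be general, $0<m<n$ and $e>m$. If $\phi$ maps an effective divisor of degree $e$ into a plane of dimension $m-1$, then $e\ge(e-m)(n+1-m)$.
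\end{proposition}

\section{The Petri map}\label{petri}

\begin{lemma}\label{rank}
Let $C$ be a Petri curve and $Q$ a generated bundle of rank $k$ with $h^0(Q^*)=0$. Suppose that $U=H^0(Q^*\otimes K)$ has dimension $u$ and generates a subsheaf of rank $r$. Then the Petri map
$$H^0(Q)\otimes U\to H^0(Q\otimes Q^*\otimes K)$$
has rank at least $(k+1)u+r(h^0(Q)-k-1)$.
\end{lemma}

\begin{proof}
Call a subspace $H\subset H^0(Q)$ \emph{admissible} if the subsheaf $Q_H$ that it generates has rank $k$ and $h^0(Q_H^*)=0$. There is then an exact sequence
$$0\to N^*\to H\otimes\cO\to Q_H\to0,$$
where $N$ has rank $a=\dim H-k\ge1$, $h^0(N^*)=0$ and $H^*\subset H^0(N)$. We show by induction on $a$ that the image $H\cdot U$ of $H\otimes U$ has dimension at least $(k+1)u+r(a-1)$.

Since $u\ge r$, this is true if the multiplication is injective on $H\otimes U$, and hence whenever
\begin{equation}\label{van}
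H^0(N^*\otimes Q_H^*\otimes K)=0.
\end{equation}
If $a=1$, this space is the kernel of $H^*\otimes H^0(K\otimes N^*)\to H^0(K)$, so it vanishes.

Let $a\ge2$. Consider the $(k-1)$-planes $\Pi_x=\PP(Q_{H,x}^*)\subset\PP(H^*)$, which consist of the sections of $N$ vanishing at $x$. Their union $Y$ is irreducible and spans $\PP(H^*)$. We claim that each point of some dense open set $Y^\circ\subset Y$ lies on only one of these planes. This is clear for $k=1$. If it fails, then for general $x,y$ the intersection $\Pi_x\cap\Pi_y$ is a hyperplane of $\Pi_y$ which moves with $x$. Two such hyperplanes span $\Pi_y$. So $Y$ lies in the span of two general planes $\Pi_x,\Pi_{x'}$, which is a $\PP^k$. This contradicts $a\ge2$.

Take a general point $p$ and $\lambda\in\Pi_p\cap Y^\circ$, and let $H'=\ker\lambda\subset H$. Evaluation at $p$, followed by contraction with $\lambda\in Q_p^*$, kills $H'\cdot U$ and maps $H\cdot U$ onto a space of dimension $r$. If $H'$ is admissible, we conclude by induction.

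Suppose it is not, and let $A\subset N$ be the line subbundle containing the section $\lambda$. The kernel of $H'\otimes\cO\to Q$ is $(N/A)^*$. Thus $Q_{H'}$ has rank $k$, and $H^0(Q_{H'}^*)=(H^*\cap H^0(A))/\langle\lambda\rangle$. So $H^*\cap H^0(A)$ contains a pencil $\ell$ through $\lambda$. This pencil defines a surjection $\theta:C\to\ell$ with $\theta(x)\in\Pi_x$. The line $\ell$ lies in $Y$ and meets $Y^\circ$, so $\Pi_x$ depends only on $\theta(x)$ for general $x$. Hence $Q_H$ and $N$ are pulled back by $\theta$, and are direct sums of positive powers of $B=\theta^*\cO(1)$. The Petri condition and the base point free pencil trick give $H^0(K\otimes B^{-2})=0$. Therefore \eqref{van} holds.
\end{proof}

\section{Key inequality}\label{key}

In this section $C$ is a Petri curve of genus $g\ge3$. Let $F\subset E$ be a proper nonzero subbundle of rank $m$ and degree $e$, and let $Q=E/F$ have rank $k$ and degree $q$. Then $Q$ is generated and $h^0(Q^*)=0$. We put
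$$\xi=e-m,\qquad a=h^0(Q)-k\ge1,\qquad u=h^1(Q),\qquad h=h^1(L\otimes F),$$
and write $r\le k$ for the rank of the subsheaf generated by $H^0(Q^*\otimes K)$. Riemann--Roch, Remark \ref{points} and Proposition \ref{cliff}(ii) give
\begin{equation}\label{rr}
a=(q-k)-kG+u,\qquad u\le rG.
\end{equation}
Since $h=\dim\Hom(F,K\otimes L^*)$, we have
\begin{equation}\label{hzero}
h=0\quad\text{if $d\ge2g-3$ and $F$ is semistable of slope greater than $1$.}
\end{equation}

\begin{theorem}\label{keythm}
If $(L,V)$ is general, every such $F$ with $e\ge0$ satisfies
\begin{equation}\label{keyeq}
k\xi\le ma-r(a-1)+h.
\end{equation}
\end{theorem}

\begin{proof}
The nondegenerate maps $\phi:C\to\PP(W)$ of degree $d$ form a smooth scheme $\mathcal M$ with tangent spaces $H^0(L\otimes E)$. The pairs $(\phi,F)$ with $e\ge0$ form a scheme of finite type over $\mathcal M$. Partition it into finitely many smooth varieties $\mathcal Y$ on which $s=h^0(Q)$ is constant. By generic smoothness, all the maps $\mathcal Y\to\mathcal M$ are smooth over a dense open subset of $\mathcal M$. Take $\phi$ in this subset.

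Let $S=\ker(W\otimes\cO\to Q)$, so that $L^*\subset S$. There is an exact sequence
$$0\to\End Q\to V\otimes H^0(Q)\to\Hom(S,Q)\overset{\kappa}{\longrightarrow}\Ext^1(Q,Q).$$
Let $\Theta\subset\Hom(S,Q)$ consist of the elements whose image under $\kappa$ is orthogonal to the image of the Petri map of $Q$. If this map has rank $P$, then
$$\dim\Theta\le(n+1)s+k^2G-P.$$
A tangent vector to $\mathcal Y$ at $(\phi,F)$ deforms the quotient $W\otimes\cO\to Q$, and so gives an element of $\Hom(S,Q)$. This element lies in $\Theta$, because all sections of $Q$ extend. Its restriction to $L^*$ is the image in $H^0(L\otimes Q)$ of the corresponding tangent vector to $\mathcal M$. Hence the image of $\Theta$ in $H^0(L\otimes Q)$ contains that of $H^0(L\otimes E)$. The latter has codimension $h$, since $H^1(L\otimes E)=0$. It follows that
$$kd+q-kG-h\le(n+1)s+k^2G-P.$$
Substituting $d=e+q$ and $q=kG+s-u$, we get $ke\le ms+(k+1)u-P+h$. Lemma \ref{rank} now gives \eqref{keyeq}.
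\end{proof}

\begin{corollary}\label{semi}
If $d\ge2g-3$ and $(L,V)$ is general, then $E$ is semistable.
\end{corollary}

\begin{proof}
Otherwise let $F$ be the maximal destabilising subbundle. By \eqref{rr}, \eqref{hzero} and \eqref{keyeq}, we have $k\xi\le ma\le m(q-k)$. This says that $\mu(F)\le\mu(Q)$, a contradiction.
\end{proof}

We now apply \eqref{keyeq} to a subbundle which computes the gap.

\begin{lemma}\label{num}
Let $(L,V)$ be general, suppose that $\gamma:=\gamma(E)\ge0$, and choose $F$ with $\mu(Q)-\mu(F)=\gamma$. Put
$$\eps=\delta^*-(n-1)\gamma,\qquad\tau=G-\frac{\delta^*+(n-r)\gamma}{2n},\qquad w=k\tau-u.$$
Assume either that $\eps>2$, or that $\eps>0$ and $d\le nG$. Then $F$ and $Q$ are semistable (stable if $\gamma>0$), $\xi>0$, and $h=0$ if $d\ge2g-3$. Moreover:
\begin{itemize}
\item[(i)] If $r=0$, then $mk(G-\gamma)\le h$.
\item[(ii)] If $r\ge m$, then $\frac{mk}n\bigl(\eps+(m-1)\gamma\bigr)+(r-m)(a-1)\le m+h$.
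\item[(iii)] If $1\le r<m$, then $\tau>\max\{1,G-\delta^*/n\}$, $w\ge(k-r)\tau$ and
$$\frac{k(m+r)}{2n}\bigl(\eps+(r-1)\gamma\bigr)+(m-r)w\le r+h.$$
Here $k(m+r)/n\ge r$.
\item[(iv)] If $r=k$ and $d=d^*$, then $2w=q-k-2a$ and
$$(2k+1)w\ge k\tau-k-\dim\End Q.$$
\end{itemize}
\end{lemma}

\begin{proof}
A subsheaf of rank $j$ of $E$ has slope at most $\mu(E)-(n-j)\gamma/n$, and similarly for $M$. Equality holds for $F\subset E$ and for $Q^*\subset M$, which proves the stability assertions. It also gives
\begin{equation}\label{xi}
\xi=\frac mn(\delta-k\gamma)\ge\frac mn\bigl(\eps+(m-1)\gamma\bigr)>0,\qquad q-k=\frac kn(\delta+m\gamma).
\end{equation}
So \eqref{hzero} applies, and (ii) follows from \eqref{keyeq}. Substituting \eqref{rr} and \eqref{xi} in \eqref{keyeq}, we find
\begin{equation}\label{star}
r\delta+n(m-r)\left(G-\frac uk\right)\le m(n-r)\gamma+\frac nk(r+h).
\end{equation}
For $r=0$ we have $u=0$, and this is (i).

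If $r\ge1$, the hypothesis gives $\delta^*+(n-r)\gamma\le2\delta^*-\eps<2n(G-1)$, whence the lower bounds for $\tau$. Subsheaves of $M\otimes K$ of rank at most $r$ have slope at most $2\tau-1\le2g-3$. So $u\le r\tau$ by Proposition \ref{cliff}(ii), that is, $w\ge(k-r)\tau$. The displayed inequality in (iii) follows from \eqref{star}, using $\delta\ge\delta^*$ and
$$G-\frac uk=\frac{\delta^*+(n-r)\gamma}{2n}+\frac wk .$$
The inequality $k(m+r)\ge nr$ is equivalent to $k\ge r$.

In case (iv), $q-k=2k(G-\tau)$, so $a=kG-2k\tau+u$ and $2w=q-k-2a$. By Lemma \ref{rank},
$$(k+1)u+k(a-1)\le h^0(Q\otimes Q^*\otimes K)=k^2G+\dim\End Q.$$
Substituting for $a$ and putting $u=k\tau-w$ completes the proof.
\end{proof}

\section{Attaching a rational normal curve}\label{degen}

Let $t=n+2$, or let $n=2$ and $t=3$. Suppose that
$$g_1=g-t+1\ge1,\qquad d_1=d-n$$
satisfy \eqref{bn}. For $t=n+2$ the number $\rho$ is unchanged, so \eqref{bn} is automatic. Let $\phi_1:C_1\to\PP^n$ be a general map of genus $g_1$ and degree $d_1$, with associated bundles $L_1$ and $E_1$. Choose general points $x_1,\dots,x_t\in C_1$ and a rational normal curve $R\subset\PP^n$ through their images. Gluing at these points gives a stable curve $X=C_1\cup R$ of genus $g$ and a map $\phi_X:X\to\PP^n$ of degree $d$.

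The bundle $E_X=\phi_X^*T_{\PP^n}(-1)$ restricts to $E_R\cong\cO_{\PP^1}(1)^{\oplus n}$ on $R$. So the kernel of $\phi_X^*T_{\PP^n}\to\phi_1^*T_{\PP^n}$ is $\cO_{\PP^1}(n+1-t)^{\oplus n}$, and $H^1(\phi_X^*T_{\PP^n})=0$. Hence $\phi_X$ extends to every deformation of $X$, and is a limit of general maps of genus $g$ and degree $d$.

\begin{lemma}\label{hbound}
Let $C$ be a general curve of genus $g\ge1$ and $(L,V)$ a general series. Every subbundle $F\subset E$ of rank $m$ satisfies
$$h^1(L\otimes F)\le m\bigl(\mu(E)-\mu(F)\bigr).$$
\end{lemma}

\begin{proof}
By Riemann--Roch it suffices to prove that a subspace of $H^0(L\otimes E)$ which generates a subsheaf of rank at most $m$ has dimension at most $m(d+\frac dn-g+1)$. If $d\ge2g-2$, this follows from Proposition \ref{cliff}(i), since $L\otimes E$ is semistable \cite{bbn} of slope at least $2g-1$.

If $d\le2g-3$, then $g\ge n+2$, and we use induction on $g$ and the degeneration above with $t=n+2$. Since $H^1$ vanishes, such a subspace has a limit of the same dimension in $H^0(\phi_X^*T_{\PP^n})$, which spans at most $m$ dimensions in each fibre. It restricts injectively to $C_1$, because $n+1-t=-1$. Finally, $d_1+\frac{d_1}n-g_1=d+\frac dn-g$.
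\end{proof}

Subbundles of rank or corank one need a finer argument.

\begin{lemma}\label{line}
Suppose that $g_1\ge2$ and $m\in\{1,n-1\}$. For general $C$ and $(L,V)$,
$$s_m(E)\ge\min\{s_m(E_1)+n,\ d-n-2\}.$$
\end{lemma}

\begin{proof}
Put $k=n-m$. A maximal subbundle of $E$ has a flat limit in $E_X$. Let $F_1\subset E_1$ and $F_R\subset E_R$ be the subbundles of rank $m$ that the limit determines. It is contained, with torsion quotient, in the kernel of the difference map $F_1\oplus F_R\to\bigoplus_iE_{X,x_i}$. Comparing Euler characteristics, as in \cite[\S2]{clv1}, we get
$$e_m(E)\le\deg F_1+\deg F_R\le e_m(E_1)+m.$$
If equality holds throughout, then $F_1$ is maximal, $F_R\cong\cO(1)^{\oplus m}$, and their fibres agree at every $x_i$. We then say that $F_1$ \emph{matches} $(x_1,\dots,x_t,R)$. If equality fails, then $s_m(E)\ge s_m(E_1)+n$. So we may assume that a general $(x_1,\dots,x_t,R)$ is matched.

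The maximal subbundles $F_b\subset E_1$ of rank $m$ are parametrised by a projective scheme $B$. For each $x\in C_1$, the map $b\mapsto F_{b,x}$ from $B$ to the Grassmannian $\PP^{n-1}$ of $E_{1,x}$ is finite \cite{ms}. Indeed, by the rigidity lemma, a complete curve of subbundles which is constant at $x$ is constant everywhere. Thus $\dim B\le n-1$.

Taking inverse images of fibres in $W$, the bundles $F_b$ and $F_R$ define maps $\psi_b$ and $\psi_R$ from $C_1$ and $R$ to $\operatorname{Gr}(m+1,W)\subset\PP(\bigwedge^{m+1}W)$. A match means that $\psi_b(x_i)=\psi_R(x_i)$ for all $i$. The map $\psi_R$ embeds $R$ as a rational normal curve of degree $k$. For $k=1$ this is clear. For $m=1$, write
$$\cO(a_1)\oplus\cO(a_2)=(V\otimes\cO_R)/(E_R/F_R)^*,\qquad a_i\ge0,\quad a_1+a_2=k.$$
As $(E_R/F_R)^*\cong\cO(-1)^{\oplus k}$, we have $V=V_1\oplus V_2$ with $V_i=H^0(\cO(a_i))$. Then $\psi_R$ is given by the surjective multiplication map $V_1\otimes V_2\to H^0(\cO(k))$.

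Fix $b$ and the $x_i$. We claim that a match imposes at least $n-1$ conditions on $R$. Let $t=n+2$, so that the curves $R$ form a family of dimension $n-1$. Since $t\ge k+3$, the points $\psi_b(x_i)$ determine the rational normal curve $\psi_R(R)$, and hence the isomorphism class of the pointed curve $(R,x_1,\dots,x_t)$. This class determines $R$, because a projectivity fixing $n+2$ general points is trivial. If $n=2$ and $t=3$, the three lines $\psi_b(x_i)$ meet at a point of $R$. So the conic $R$ must pass through one more given point, or have a given tangent at some $x_i$. This proves the claim.

Counting dimensions, we find a component $B'\subset B$ of dimension $n-1$ such that a general element of $B'\times C_1^t$ takes part in a match. For general $b\in B'$, therefore, $t\ge k+2$ general points of $\psi_b(C_1)$ lie on a curve $\psi_R(R)$. It follows that $\psi_b(C_1)$ lies in the span $\PP^k$ of that curve. Also, by finiteness, the spaces $\psi_b(x)$ with $b\in B'$ are all the $m$-planes through $\phi_1(x)$.

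Suppose that $m=1$ and $n\ge3$. If some $a_i$ is $0$, all the lines $\psi_b(x)$ pass through one point of $\PP^n$. That point gives a section of $F_b$. The section has a zero, as $\deg F_b\ge1$, so the point lies on $\phi_1(C_1)$. If $a_1,a_2\ge1$, a point of $\PP^k$ lies in the Grassmannian only if the induced pairing on $V_1\otimes V_2$ has rank one. The $2\times2$ minors of this Hankel matrix cut out $\psi_R(R)$. So $\psi_b$ maps $C_1$ onto a rational curve, with degree at least $2$. In both cases the general line $\psi_b(x)$ meets $\phi_1(C_1)$ at a second point. This is impossible for a general line through $\phi_1(x)$ when $n\ge3$.

Hence $k=1$, and $\psi_b(C_1)$ is a pencil of hyperplanes containing a general hyperplane. The degree of $F_b$ is that of the base divisor of this pencil on $C_1$. By the general position theorem \cite[Chapter III]{acgh}, this is at most $n-1$. So $e_{n-1}(E)\le2n-2$. Since $d\ge2n+1$, we obtain $s_{n-1}(E)\ge(n-1)(d-2n)\ge d-n-2$.
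\end{proof}

\section{The slope gap}\label{butler}

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g\ge3$ and $(L,V)$ a general linear series of type $(d,n+1)$. Put $d^*=\min\{d,n(g-1)+1\}$. Then
$$\gamma(M_{L,V})\ge\min\left\{g-1,\ \frac{d^*-n-2}{n-1}\right\}.$$
If $d\ge2g-3$, the same holds on every Petri curve.
\end{theorem}

\begin{proof}
We have $\gamma\ge0$ by \cite{bbn} or Corollary \ref{semi}. Suppose that the theorem fails, with $g$ minimal. In the notation of Lemma \ref{num}, $\gamma<G$ and $\eps>2$. That lemma gives
\begin{align}
h&\ge mk(G-\gamma)&&\text{if }r=0,\label{c0}\\
h&>\frac{mk}n(m-1)\gamma&&\text{if }r\ge m,\label{c1}\\
h&>(m-r)w+\frac{k(m+r)}{2n}(r-1)\gamma&&\text{if }1\le r<m,\label{c2}
\end{align}
where \eqref{c1} uses $k\ge r\ge m$. In every case $h>0$. This proves the theorem for $d\ge2g-3$. From now on $C$ is general and $d\le2g-4$, so that $d=d^*$ and $g\ge n+3$.

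Suppose first that $m\in\{1,n-1\}$, so that $s_m(E)=(n-1)\gamma$. If $n\ge3$, or if $n=2$ and $\rho\le1$, we apply Lemma \ref{line} with $t=n+2$. Here $g_1\ge2$ and $d_1\le2g_1+n-2$. We claim that $s_m(E_1)\ge d_1-n-2$. For $g_1=2$ this follows from semistability. For $g_1\ge3$ it follows from the theorem in genus $g_1$, since
$$d_1\le n(g_1-1)+1,\qquad d_1-n-2\le(n-1)(g_1-1).$$
(For $n=2$, use $3d_1\le2g_1+7$.) Thus $s_m(E)\ge d-n-2$, a contradiction. If $n=2$ and $\rho\ge2$, we take $t=3$, which lowers $\rho$ by $2$. Then $g_1\ge3$ and $d_1\le2g_1-2$, so $s_1(E_1)\ge\min\{g_1-1,d_1-4\}$. Lemma \ref{line} gives $s_1(E)\ge\min\{g-1,d-4\}$, again a contradiction.

So $m,k\ge2$. By Lemma \ref{hbound} and the bound on $d$,
\begin{equation}\label{window}
h\le\frac{mk}n\gamma,\qquad(n-1)\gamma<\delta\le2G-n-2.
\end{equation}
This contradicts \eqref{c1}. It also contradicts \eqref{c0}, which would give $\gamma\ge4G/5$, whereas $\gamma<2G/3$. Hence $1\le r<m$, and \eqref{c2} yields
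$$0\le(m-r)w<\frac{k\gamma}{2n}\bigl(2m-(m+r)(r-1)\bigr).$$
In particular $r\le2$. Note that, if $n\ge5$,
$$\tau>G-\frac\delta n\ge\frac{\delta+7}2-\frac\delta5>3+\gamma.$$

If $r=2$, then $n\ge5$ and $w<k\gamma/2n$. For $k>2$ this contradicts $w\ge\tau>\gamma$. For $k=2$, the semistable bundle $Q$ has $\dim\End Q\le4$. So Lemma \ref{num}(iv) gives $5w\ge2\tau-6>2\gamma$, which is also a contradiction.

If $r=1$, then $(m-1)(k-1)\tau<mk\gamma/n$, and so $\tau<4\gamma/n$. This forces $n=4$ and $m=k=2$, and then $G-\delta/4<\tau<h$. By \eqref{window}, $h\le\gamma<\delta/3$, whence $\delta>12G/7$. On the other hand, $F^*\otimes K\otimes L^*$ is semistable of rank $2$ and slope less than $2G-\delta-5$. Proposition \ref{cliff}(i) gives $h<2G-\delta$, whence $\delta<4G/3$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{sharp}
Equality holds in Theorem \ref{main} whenever $d=n(g-1)+1$ and $n\ge g-2$. In this case $h^0(E)\ge n+1$ gives $h^0(M\otimes K)\ge n$. Since $M\otimes K$ has rank $n$ and positive degree, some nonzero section has a zero. So $E$ has a quotient line bundle of degree at most $2g-3$, and
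$$\gamma(E)\le\frac{n(2g-3)-d}{n-1}=\frac{d-n-2}{n-1}\le g-1.$$
Equality also holds when $n=2$, $g\ge4$ and $d\le g+3$. There a singular point of $\phi(C)$ gives a line subbundle of $E$ of degree at least $2$.
\end{remark}

\begin{remark}
By \eqref{bn}, the bound in Theorem \ref{main} is positive unless $(L,V)$ is the canonical series in genus $3$. Apart from that classical case, the theorem therefore contains the stability theorem of \cite{fl} for $g\ge3$ over $\mathbb C$.
\end{remark}

\section{Exact values}\label{values}

\begin{theorem}\label{exact}
Let $C$ and $(L,V)$ be general, with $g\ge7$, $n\ge8$ and $d\le n(g-1)$. Then $\gamma(M_{L,V})\ge\min\{g-1,\frac{d-n}{n-1}\}$. If moreover $d\le(n-1)g+1$, then $\gamma(M_{L,V})=\frac{d-n}{n-1}$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and \eqref{upper}. Suppose that the first fails, so that $\gamma<G$ and $\eps>0$ in Lemma \ref{num}. Theorem \ref{main} gives $\eps\le2$, and \eqref{bn} gives $\delta\ge7$. So $\gamma>0$ and $Q$ is stable. We have $m\ge2$, since $\eps=n\xi\ge n$ for $m=1$. If $h>0$, then $d\le2g-4$ and \eqref{window} holds. Whether or not $h=0$, Lemma \ref{num}(i) excludes $r=0$, as before. We will use
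\begin{equation}\label{conv}
\eps+j\gamma>\frac{j\delta}{n-1}\qquad(0\le j<n-1).
\end{equation}

\emph{Case 1: $h=0$.} If $r\ge m$, then \eqref{keyeq} gives $k\xi\le m$, so $k=m\ge4$. Lemma \ref{num}(ii) and \eqref{conv} give $7(m-1)<2(2m-1)$, which is false. So $r<m$. By Lemma \ref{num}(iii) and \eqref{conv},
$$(m-r)w<r,\qquad(r-1)\delta<2(n-1).$$
In particular $7r<2n+5$.

If $r=1$, then $w<1<\tau$, so $k=1$ and $w<1/6$. By Lemma \ref{num}(iv), $w=0$ and $q-2a=1$. Then $u=\tau>1$, so the line bundle $Q$ contributes to the Clifford index of $C$ and has index $1$. This is impossible on a general curve of genus at least $7$.

If $r\ge2$, then $\delta<2n$, so $\tau>G-2\ge4$. For $r<k$ we get
$$4(n-2r-1)\le4(m-r)(k-r)<r.$$
For $r=k$, Lemma \ref{num}(iv) gives $w>1$, hence $w\ge3/2$, and so $3(n-2r)<2r$. Either inequality contradicts $7r<2n+5$ when $n\ge8$.

\emph{Case 2: $h>0$.} Here $G\ge n+2\ge10$, and \eqref{bn} gives $\delta\ge n+2$. With \eqref{window}, this yields $1<\gamma<2G/7$.

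Suppose that $r<m$. Then $\tau>G-\delta/n>3G/4+1$ and
\begin{equation}\label{last}
(m-r)w<r+\frac{k\gamma}{2n}\bigl(2m-(m+r)(r-1)\bigr).
\end{equation}
If $r<k$, we use $w\ge(k-r)\tau$ and treat $r=1$, $r=2$ and $r\ge3$ in turn. Each time \eqref{last} gives $\tau<r+\gamma/2<G/2+G/7$, a contradiction. If $r=k$, Lemma \ref{num}(iv) gives
$$w\ge\frac{\tau-2}3>\frac G4-\frac13>2.$$
For $k\le2$, however, \eqref{last} gives $w<1/2+\gamma/4<1/2+G/14$. For $k\ge3$, it gives $(m-k)w<k(5-k)/2$, and so $w<2$. Both are impossible.

Thus $r\ge m$, and Lemma \ref{num}(ii) gives
$$\frac{mk}n\bigl(\eps+(m-2)\gamma\bigr)+(r-m)(a-1)\le m.$$
Since $k\ge n/2$ and $\gamma>1$, we have $m\le3$. As $q-k<2G$, it follows from \eqref{rr} that $r\ge k-1$, so $r-m\ge7-2m$. Suppose that $a\ge2$. For $m=2$ the displayed inequality fails at once. For $m=3$ it gives, by \eqref{conv}, $3(n-3)(n+2)<2n(n-1)$, which is false.

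So $a=1$, and the kernel $W'$ of $W\to H^0(Q)$ has dimension $m$. The nonzero map $L^*\to S/(W'\otimes\cO)=\det Q^*$ vanishes on a divisor of degree $e$, which $\phi$ maps into $\PP(W')$. Proposition \ref{secant} gives $k\xi\le m$. This contradicts $k>m$ and $\xi>0$.
\end{proof}

\begin{theorem}\label{slope}
Let $C$ and $(L,V)$ be general, with $g\ge4$ and $n\ge3$. The largest slope of a proper subbundle of $M_{L,V}$ equals $-\frac{d-1}{n-1}$ if and only if $d\le(n-1)g+n$.
\end{theorem}

\begin{proof}
If $d>(n-1)g+n$, the bound $s_1(E)\le(n-1)g$ of \cite{ms} gives a line subbundle of $E$ of degree at least $2$. The largest slope is then greater than $-\frac{d-1}{n-1}$.

Let $\delta\le(n-1)g$. By Remark \ref{points}, the largest slope is at least $-\frac{d-1}{n-1}$. For a subbundle $F\subset E$, put $\gamma_F=\mu(Q)-\mu(F)$. The inequality $\mu(Q)\ge\frac{d-1}{n-1}$, which we must prove, is equivalent to $m(n-1)\gamma_F\ge\delta$.

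For $m\ge2$, Theorem \ref{main} gives
$$m(n-1)\gamma_F\ge2\min\{(n-1)G,\ \delta-2,\ n(g-2)-1\}.$$
This is at least $\delta$, provided that $\delta\ge4$. By \eqref{bn}, the only other case is $(g,n,d)=(4,3,6)$. There $Q$ is a nontrivial generated line bundle, so $q\ge3>5/2$.

For $m=1$ we must exclude $\xi\ge1$. In that case $(n-1)\gamma_F\le\delta-n<(n-1)G$, so Theorem \ref{main} forces $d>n(g-1)+1$. Hence $h=0$ by \eqref{hzero}. Now \eqref{keyeq} gives $k\xi\le1$ if $r\ge1$, and $\gamma_F\ge G$ if $r=0$. Both are impossible.
\end{proof}

The key inequality also computes individual Segre invariants.

\begin{proposition}\label{segre}
Let $C$ be a Petri curve of genus $g\ge3$ and $(L,V)$ a general series. If $0<m<n/2$ and
$$2g-2\le d\le n+1+(n-2m+1)(g-1),$$
then $s_{n-m}(M_{L,V})=s_m(E)=m(d-n)$.
\end{proposition}

\begin{proof}
Let $F\subset E$ be a maximal subbundle of rank $m$. By Remark \ref{points}, $\xi\ge0$ and every subbundle of $F$ of rank $j$ has degree at most $e-(m-j)$. So every quotient of $F$ has slope at least $1$, and $h=0$. Suppose that $\xi>0$. Since $k>m$, \eqref{keyeq} forces $r<m$. Then \eqref{rr} gives $a\le\delta-1-(k-m+1)G\le0$, a contradiction. Hence $e=m$.
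\end{proof}

\begin{remark}
We have not determined the exact value of $\gamma(M)$ in general outside the range of Theorem \ref{exact}, nor whether Theorem \ref{main} holds on every Petri curve when $d\le2g-4$. We have also not computed all the individual Segre invariants. Any bundle $Q$ with $(n+1)h^0(Q)>h^0(L\otimes Q)$ receives a nonzero map from $E$, so that problem is tied to the existence problem of higher rank Brill--Noether theory.
\end{remark}

\end{document}
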